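\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\title[Zariski-dense deformations]{A short proof of the Kannaka--Kobayashi theorem on Zariski-dense deformations}
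\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S30; Secondary 22E40, 58H15}
\keywords{discontinuous group; bending; Zariski-dense subgroup; local rigidity; spin group}

\begin{document}

\begin{abstract}
Let $\varphi$ be a homomorphism from $Spin(n,1)$ to a real algebraic group $G$. Kannaka and Kobayashi determined the largest Zariski closure that arises when $\varphi$ is restricted to a cocompact lattice and slightly deformed. We give a short proof of their theorem. The deformation comes from counting edges in the quotient of a tree, and the upper bound comes from rescaling a sequence of representations.

We also derive their classification of the deformations of compact standard quotients, with one entry corrected.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/H$ be a homogeneous space with $G$ and $H$ reductive and $H$ non-compact. If a reductive subgroup $L\subset G$ acts properly and cocompactly on $X$, then each torsion-free cocompact lattice $\Gamma\subset L$ gives a compact manifold $\Gamma\backslash X$, called a standard quotient. One wants to know how far $\Gamma$ can be moved inside $G$. The decisive case is the following problem, which makes sense for any real algebraic group $G$.

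\begin{problem}\label{problem}
Let $\varphi\colon Spin(n,1)\to G$ be a homomorphism. How large can the Zariski closure of a small deformation of $\varphi|_\Gamma$ be, when $\Gamma$ is a cocompact lattice in $Spin(n,1)$?
\end{problem}

Johnson--Millson \cite{JM} deformed hyperbolic lattices in $SO(n+1,1)$ and $PGL(n+1,\R)$ by bending along totally geodesic hypersurfaces. Kobayashi \cite{Ko} showed that standard quotients can be deformable in arbitrarily high dimension. Zariski-dense deformations were obtained by Kassel \cite{Ka} in $SO(n,2)$ and by Beyrer--Kassel \cite{BK} in $SO(p,q)$. Kannaka--Okuda--Tojo \cite{KOT} treated $n=2$ for reductive $G$. The general answer is due to Kannaka--Kobayashi \cite{KK}.

To state it, put $L=Spin(n,1)$, and let $L'=Spin(n-1,1)$ be the stabilizer of a unit spacelike vector. Let $\z$ be the centralizer of $d\varphi(\fl')$ in $\g$, and let $\g^\varphi$ be the Lie subalgebra generated by $d\varphi(\fl)$ and $\z$. Let $G^\varphi$ be the Zariski-connected algebraic subgroup with Lie algebra $\g^\varphi$ (see Section~\ref{sec:facts}).

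\begin{theorem}[{cf.\ \cite[Thms.~1.6 and 3.8]{KK}}]\label{thm:main}
Let $n\ge2$, let $G$ be a Zariski-connected real algebraic group, and let $\varphi\colon Spin(n,1)\to G$ be a homomorphism.
\begin{enumerate}
\item There are a torsion-free cocompact arithmetic subgroup $\Gamma\subset Spin(n,1)$, depending only on $n$ and $\dim G$, and an analytic family $\rho_t\in\Hom(\Gamma,G)$, $t\in\R$, such that $\rho_0=\varphi|_\Gamma$ and the Zariski closure of $\rho_t(\Gamma)$ is $G^\varphi$ for every $t\ne0$.
\item If $\varphi$ is non-trivial, then $\rho_t$ is faithful and discrete for small $t$.
\item Let $n\ge3$, and let $\Gamma$ be any torsion-free cocompact lattice in $Spin(n,1)$. Every homomorphism $\Gamma\to G$ close enough to $\varphi|_\Gamma$ is conjugate into $G^\varphi$.
\end{enumerate}
\end{theorem}

This contains the theorem of \cite{KK}, where (1) is proved for small $t$ and (2) is stated for reductive $G$. We know of no proof in this generality other than theirs. Ours differs from it at three points.

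\begin{itemize}
\item \emph{The lattice.} In \cite[Sect.~4.3]{KK}, Millson's construction \cite{Mi} is rebuilt in Clifford algebras, using strong approximation. We show instead that a certain tree has infinite valence. Its quotient by any deep congruence subgroup then has many independent cycles.
\item \emph{The Zariski closure.} A single element $\exp(tZ)$ may generate a group whose Zariski closure has a Lie algebra not containing $Z$. This difficulty occupies \cite[Sect.~4.5 and App.~F]{KK}. It disappears if we bend once by $Z$ and once by $\sqrt2Z$. We thereby use more hypersurfaces than \cite{KK}, but their number plays no role in the theorem.
\item \emph{The upper bound.} A rescaling argument in a coordinate chart replaces Artin approximation and subanalytic curve selection \cite[App.~E]{KK}.
\end{itemize}

Several of the ingredients are old. Separating hypersurfaces by congruences goes back to \cite{Mi}, and the use of a tree and its finite quotients follows the idea of Lubotzky \cite{Lu}. We write the bending of \cite{JM} as a cocycle, as Epstein--Marden \cite{EM} do. Lemma~\ref{lem:rescale} is a form of Stowe's stability theorem \cite{Sto}; our proof combines Thurston's rescaling \cite{Th} with Ekeland's penalization \cite{Ek}. The quadratic obstruction in Section~\ref{sec:unitary} is that of Goldman--Millson \cite{GM}; see also \cite{Kl}.

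Theorem~\ref{thm:main} is proved in Sections~\ref{sec:upper} and~\ref{sec:bend}. Apart from textbook material, the proof uses only Facts~\ref{fact:rag} and~\ref{fact:kassel}, both of which \cite{KK} also uses, and part (1) uses neither. The classification theorems of \cite{KK} are stated in Section~\ref{sec:class} and deduced in Section~\ref{sec:proof}.

\subsection*{Notation and Conventions}
Algebraic groups are linear, and we identify them with their groups of real points. Homomorphisms between them are algebraic. Reductive subgroups have finitely many connected components. Lie algebras are denoted by the corresponding German letters. The space $\Hom(\Gamma,G)$ carries the topology of pointwise convergence. For cocompactness of arithmetic groups, Selberg's lemma and Borel's density theorem, see \cite{WM}.

\section{Deformation of standard quotients}\label{sec:class}

\subsection{The question and the list of triples}
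A \emph{discontinuous group} for $X=G/H$ is a discrete subgroup of $G$ acting freely and properly on $X$. It is \emph{standard} if it lies in a closed reductive subgroup that acts properly on $X$. As in \cite{KK}, we consider small deformations.

\begin{question}\label{question}
Let $L$ act properly and cocompactly on $X$. Is there a torsion-free cocompact lattice $\Gamma\subset L$ whose inclusion into $G$ is a limit of isomorphisms $\rho$ onto discontinuous groups for $X$, such that
\begin{itemize}
\item[(Q1)] $\rho$ is not conjugate to the inclusion;
\item[(Q2)] $\rho(\Gamma)$ is not standard;
\item[(Q3)] $\rho(\Gamma)$ is Zariski dense in $G$?
\end{itemize}
\end{question}

Table~\ref{table} lists the triples treated in \cite{KK}, with the same case numbers; they come from \cite{KY}. In each row, $A$ acts properly and cocompactly on $G/B$, and $B$ does so on $G/A$. Let $A_{max}$ be the Zariski identity component of the normalizer of $A$. It is the product of $A$ with a compact normal subgroup. Define $B_{max}$ in the same way.

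A \emph{triple from the table} is a triple $(G,H,L)$ of reductive groups with $A\subset H\subset A_{max}$ and $B\subset L\subset B_{max}$, or with $H$ and $L$ exchanged. We write $H_{ss},L_{ss}$ for the corresponding members of $\{A,B\}$, and $L_{max}$ for the corresponding maximal group. The \emph{type} of $L$ is the letter printed next to $L_{ss}$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|cc|cc}
Cases & $G$ & $A$ & type & $B$ & type\\ \hline
$1,1',2$ $(n\ge2)$ & $SU(2n,2)$ & $Sp(n,1)$ & R & $SU(2n,1)$ & S\\
$1,1',2$ $(n=1)$ & $SU(2,2)$ & $Sp(1,1)$ & Z & $SU(2,1)$ & S\\
$3,4,4'$ $(n\ge2)$ & $SO(2n,2)$ & $SO(2n,1)$ & Z & $SU(n,1)$ & S\\
$3,4,4'$ $(n=1)$ & $SO(2,2)$ & $SO(2,1)$ & Z & $SU(1,1)$ & Z\\
$5,5'$ $(n\ge2)$ & $SO(4n,4)$ & $SO(4n,3)$ & R & $Sp(n,1)$ & R\\
$5,5'$ $(n=1)$ & $SO(4,4)$ & $SO(4,3)$ & R & $Sp(1,1)$ & Z\\
$6,6'$ & $SO(8,8)$ & $SO(8,7)$ & R & $Spin(8,1)$ & R\\
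$7,7'$ & $SO(4,4)$ & $Spin(4,3)$ & R & $SO(4,1)$ & Z\\
$8,8'$ & $SO(8,\C)$ & $SO(7,\C)$ & R & $Spin(7,1)$ & R\\
$9,9'$ & $SO(8,\C)$ & $Spin(7,\C)$ & R & $SO(7,1)$ & R\\
$10,10'$ & $SO^*(8)$ & $Spin(6,1)$ & Z & $SU(3,1)$ & S\\
$11,11'$ & $SO^*(8)$ & $Spin(6,1)$ & Z & $SO^*(6)$ & S\\
$12,12'$ & $SO(4,3)$ & $G_{2(2)}$ & R & $SO(4,1)$ & Z
\end{tabular}
\caption{The types are R (rigid), S (stays standard) and Z (Zariski dense).}\label{table}
\end{table}

\subsection{Answers}

\begin{theorem}[{cf.\ \cite[Thm.~2.9]{KK}}]\label{thm:class}
For a triple from the table, the answers to {\rm(Q1), (Q2), (Q3)} are
\begin{itemize}
\item no, no, no, if $L$ has type {\rm R};
\item yes, no, no, if $L$ has type {\rm S};
\item yes, yes, yes, if $L$ has type {\rm Z}.
\end{itemize}
In types {\rm R} and {\rm S}, every small deformation of a torsion-free cocompact lattice of $L$ is conjugate into $L_{max}$.
\end{theorem}

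\begin{remark}
This agrees with \cite{KK} except in Case~$11'$, where $L_{ss}=SO^*(6)$ and \cite{KK} answers (Q1) in the negative. Since $\so^*(6)\simeq\su(3,1)$ and $SO^*(2)$ centralizes $SO^*(6)$, this case behaves like Case~$10'$. We show in Section~\ref{sec:proofclass} that the answer is positive.
\end{remark}

We can also ask Question~\ref{question} for products $\Gamma_H\times\Gamma_L$ of torsion-free cocompact lattices in $H$ and $L$, acting on the group manifold $(G\times G)/\operatorname{diag}G$.

\begin{theorem}[{\cite[Thm.~2.21]{KK}}]\label{thm:group}
Let $(G,H,L)$ be a triple from the table. For the group manifold, the following hold.
\begin{enumerate}
\item The answer to {\rm(Q1)} is yes if and only if $H$ or $L$ has type {\rm S} or {\rm Z}.
\item The answer to {\rm(Q2)} is yes if and only if $H$ or $L$ has type {\rm Z}.
\item If $G$ is simple, the answer to {\rm(Q3)} is no.
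\end{enumerate}
\end{theorem}

\section{An upper bound for deformations of discrete subgroups}\label{sec:upper}

\subsection{Preliminaries}\label{sec:facts}
We first check that $G^\varphi$ exists. The group $\varphi(L_\C)$ and the identity component of the centralizer of $\varphi(L'_\C)$ are connected algebraic subgroups of $G_\C$, defined over $\R$. The subgroup they generate has the same properties, and its Lie algebra is generated by theirs \cite[2.2 and Sect.~7]{Bo}. Its group of real points is $G^\varphi$. Note also that $\varphi(L')$ fixes $\z$ pointwise, because $L'$ is Zariski connected.

\begin{fact}[Raghunathan \cite{Ra}]\label{fact:rag}
Let $\Gamma$ be a torsion-free cocompact lattice in a connected linear Lie group with Lie algebra $\so(n,1)$, $n\ge3$. If $V$ is a finite-dimensional real representation of that group with no non-zero $\so(n-1,1)$-fixed vector, then $H^1(\Gamma,V)=0$.
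\end{fact}

\begin{fact}[{Kassel \cite[Thm.~1.3]{Ka}}]\label{fact:kassel}
Let $G\supset H,L$ be real reductive algebraic groups. Suppose that $L$ has real rank one and acts properly on $G/H$, and let $\Gamma\subset L$ be a torsion-free cocompact lattice. Every homomorphism $\Gamma\to G$ close enough to the inclusion is injective, and its image is discrete and acts properly on $G/H$.
\end{fact}

\subsection{A rescaling lemma}
Let $M$ be a closed subgroup of a Lie group $G$, and let $\q$ be a normed complement of $\m$ in $\g$. We use $x\mapsto\exp(x)M$, for small $x\in\q$, as a chart of $G/M$. We write $g\cdot x$ for the action of $G$ read in this chart, and $ax$ for the linear action of $a\in M$ on $\q\simeq\g/\m$. Since the action of $G$ is $C^1$, we have
\begin{equation}\label{eq:C1}
a_j\cdot x_j=a_j\cdot0+ax_j+o(|x_j|)\qquad\text{whenever } a_j\to a\in M,\ x_j\to0.
\end{equation}

\begin{lemma}\label{lem:rescale}
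Let $\Gamma$ be finitely generated and $\varphi\in\Hom(\Gamma,M)$. Suppose that $\varphi$ is a limit of homomorphisms $\Gamma\to G$ that are not conjugate into $M$. Then there are $\rho_j\to\varphi$ in $\Hom(\Gamma,G)$ and positive numbers $\varepsilon_j\to0$ such that
\[
c(\gamma)=\lim_{j\to\infty}\varepsilon_j^{-1}\bigl(\rho_j(\gamma)\cdot0\bigr)
\]
exists for all $\gamma\in\Gamma$ and is a cocycle with non-zero class in $H^1(\Gamma,\g/\m)$.
\end{lemma}

\begin{proof}
Fix a finite symmetric generating set $S$. For $\rho$ near $\varphi$, put $f(\rho)=\max_{s\in S}|\rho(s)\cdot0|$. This vanishes exactly when $\rho(\Gamma)\subset M$. Take $\sigma_j\to\varphi$ not conjugate into $M$, and put $\delta_j=f(\sigma_j)^{1/2}$, so that $0<\delta_j\to0$.

Let $d$ be a right-invariant Riemannian distance on $G$. On a fixed small compact neighbourhood of $1$, let $g_j$ minimize
\[
g\longmapsto f(g\sigma_jg^{-1})+\delta_j\,d(g,1).
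\]
Comparison with $g=1$ gives $d(g_j,1)\le\delta_j$. Hence $\rho_j:=g_j\sigma_jg_j^{-1}$ tends to $\varphi$, and $0<\varepsilon_j:=f(\rho_j)\to0$. Comparison with $g=hg_j$ gives
\begin{equation}\label{eq:min}
f(h\rho_jh^{-1})\ge\varepsilon_j-\delta_j\,d(h,1)\qquad\text{for $h$ near $1$ and $j$ large}.
\end{equation}

Put $c_j(\gamma)=\varepsilon_j^{-1}(\rho_j(\gamma)\cdot0)$. These vectors have norm at most $1$ for $\gamma\in S$, so we may assume that they converge for $\gamma\in S$. By \eqref{eq:C1},
\[
c_j(\gamma\eta)=c_j(\gamma)+\varphi(\gamma)c_j(\eta)+o(|c_j(\eta)|).
\]
Induction on word length shows that $c_j$ converges pointwise on $\Gamma$, and that the limit $c$ is a cocycle.

Suppose that $c(\gamma)=\varphi(\gamma)u-u$ for some $u\in\q$, and put $h_j=\exp(\varepsilon_ju)$. Applying \eqref{eq:C1} twice, we find for $s\in S$ that
\[
h_j\rho_j(s)h_j^{-1}\cdot0=\varepsilon_j\bigl(u+c(s)-\varphi(s)u\bigr)+o(\varepsilon_j)=o(\varepsilon_j).
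\]
This contradicts \eqref{eq:min}, because $\delta_j\,d(h_j,1)=o(\varepsilon_j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}\,(2) and (3)}
For (3), complete reducibility gives an $L$-invariant complement $V$ of $\g^\varphi$ in $\g$. Since $\z\subset\g^\varphi$, there is no non-zero $\fl'$-fixed vector in $V$. Thus $H^1(\Gamma,\g/\g^\varphi)=0$ by Fact~\ref{fact:rag}. Lemma~\ref{lem:rescale} with $M=G^\varphi$ gives the assertion.

For (2), compose with the quotient of $G$ by its unipotent radical. The composite of $\varphi$ still has finite kernel, so it is injective on the torsion-free group $\Gamma$. By Fact~\ref{fact:kassel} with $H=\{1\}$, the composite of any homomorphism near $\varphi|_\Gamma$ is faithful and discrete. Then so is the homomorphism itself. This applies to the family $\rho_t$ constructed below. \qed

\section{Deformations that attain the upper bound}\label{sec:bend}

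This section proves Theorem~\ref{thm:main}\,(1) in three steps. We construct a lattice acting on a tree, bend along the edges of the tree, and compute the Zariski closure.

\subsection{Step 1 (the lattice and its tree)}
Let $\mathcal O=\Z[\sqrt2]$ and $\Lambda=\mathcal O^{n+1}$. We realize $L$ as the spin group of the form
\[
\langle x,y\rangle=x_1y_1+\dots+x_ny_n-\sqrt2\,x_{n+1}y_{n+1},
\]
with $L'$ the stabilizer of $e_1=(1,0,\dots,0)$. The Galois conjugate form is positive definite, so the stabilizer of $\Lambda$ in $L$ is a cocompact arithmetic lattice. By Selberg's lemma, it has a torsion-free subgroup $\Gamma_0$ of finite index that acts trivially on $\Lambda/3\Lambda$.

For $v\in\Gamma_0e_1$, we call the hyperplane $W_v=v^\perp\cap\HH^n$ a \emph{wall}. The vector $v$ gives it a transverse orientation.

\begin{lemma}\label{lem:walls}
If $v,w\in\Gamma_0e_1$ are distinct, then $|\langle v,w\rangle|\ge7/2$. Hence $W_v$ and $W_w$ are at distance at least $\operatorname{arccosh}(7/2)$.
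\end{lemma}

\begin{proof}
Since $v\equiv w\equiv e_1\pmod3$, we have $\langle v,w\rangle=1+3a$ with $a\in\mathcal O$. The Galois conjugates of $v$ and $w$ are distinct unit vectors for a positive definite form. So the conjugate $\bar a$ satisfies $-1\le1+3\bar a<1$, that is, $-2/3\le\bar a<0$. Since $a\bar a$ is a non-zero integer, $|a|\ge3/2$.
\end{proof}

We call the components of the complement of the walls \emph{chambers}. Let $T$ be the graph with a vertex for each chamber and an oriented edge for each wall. The walls are disjoint and locally finite, and each separates $\HH^n$, so $T$ is a tree. The group $\Gamma_0$ acts on $T$, preserving the orientations, and is transitive on the edges.

\begin{lemma}\label{lem:chamber}
The stabilizer $\Delta\subset\Gamma_0$ of a chamber $C$ is Zariski dense in $L$, and $C$ has infinitely many walls.
\end{lemma}

\begin{proof}
Since $\Gamma_0$ is cocompact, every point is within a bounded distance of some wall. So $C$ is not a half-space, and it has two distinct walls $W_v,W_w$.

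Let $L_v\simeq Spin(n-1,1)$ be the stabilizer of $v$. The group $\Gamma_0\cap L_v$ preserves each side of $W_v$, so it lies in $\Delta$. By Lemma~\ref{lem:walls}, $(\Gamma_0\cap L_v)\backslash W_v$ embeds as a closed subset of the compact manifold $\Gamma_0\backslash\HH^n$. Thus $\Gamma_0\cap L_v$ is a cocompact lattice in $L_v$, and it is Zariski dense there. For $n\ge3$ this is Borel's density theorem; for $n=2$ the group $L_v$ is one-dimensional and the lattice is infinite. The same holds for $w$.

It remains to see that $\fl_v=\bigwedge^2v^\perp$ and $\fl_w=\bigwedge^2w^\perp$ generate $\fl=\bigwedge^2\R^{n+1}$. By Lemma~\ref{lem:walls}, the plane $P=\R v+\R w$ is Lorentzian. Hence
\[
\textstyle\fl_v+\fl_w=(P\wedge P^\perp)+\bigwedge^2P^\perp.
\]
For $a,b\in P$ and a unit vector $u\in P^\perp$, we have $[a\wedge u,b\wedge u]=\pm a\wedge b$. This supplies the missing summand $\bigwedge^2P$, so $\Delta$ is Zariski dense.

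If the orbit $\Delta v$ were finite, a subgroup of finite index in $\Delta$ would fix $v$, and then so would $L$. Thus $\Delta v$ gives infinitely many walls of $C$.
\end{proof}

Let $\Gamma_N$ be the kernel of the action of $\Gamma_0$ on $\Lambda/N\Lambda$.

\begin{proposition}\label{prop:graph}
Let $k\ge1$. For all large $N$, the finite connected graph $\Gamma_N\backslash T$ has at least $k$ edges outside any spanning tree.
\end{proposition}

\begin{proof}
Choose $2k$ walls of each of the two chambers adjacent to $W_{e_1}$. For large $N$, distinct vectors among those chosen remain distinct modulo $N$. Every chamber is a $\Gamma_0$-translate of one of these two. So every chamber has $2k$ walls whose vectors are distinct modulo $N$, and these walls lie in distinct $\Gamma_N$-orbits.

Each vertex of $\Gamma_N\backslash T$ therefore meets at least $2k$ edges. If there are $\nu$ vertices, there are at least $k\nu$ edges. At least $k\nu-(\nu-1)\ge k$ of them lie outside a spanning tree.
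\end{proof}

\subsection{Step 2 (bending)}
Put $d=\max(1,\dim G)$ and $k=2d$. Take $\Gamma=\Gamma_N$ as in Proposition~\ref{prop:graph}. Fix a spanning tree of $\Gamma\backslash T$ and $k$ edges outside it. Represent these edges by vectors $v_i=g_ie_1$ with $g_i\in\Gamma_0$.

Choose $Z_1,\dots,Z_d$ spanning $\z$, and put
\[
Z_{d+i}=\sqrt2\,Z_i\qquad(1\le i\le d).
\]
We attach an element $X_v\in\g^\varphi$ to each wall by setting
\[
X_{\gamma v_i}=\Ad(\varphi(\gamma g_i))Z_i\qquad(\gamma\in\Gamma,\ 1\le i\le k),
\]
and $X_v=0$ for all other $v$. This is well defined, because the stabilizer of $v_i$ in $L$ is $g_iL'g_i^{-1}$ and $\varphi(L')$ fixes $Z_i$. By construction, $X_{\gamma v}=\Ad(\varphi(\gamma))X_v$ for all $\gamma\in\Gamma$.

Suppose that a path in $T$ from $C$ to $C'$ crosses the walls of $w_1,\dots,w_l$ in this order. Put
\[
E_t(C,C')=\exp(\pm tX_{w_1})\cdots\exp(\pm tX_{w_l}),
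\]
with the sign $+$ when the crossing agrees with the orientation. Backtracking cancels and $T$ is a tree, so the product does not depend on the path. For $\gamma\in\Gamma$ we have
\begin{align*}
E_t(C,C'')&=E_t(C,C')\,E_t(C',C''),\\
E_t(\gamma C,\gamma C')&=\varphi(\gamma)\,E_t(C,C')\,\varphi(\gamma)^{-1}.
\end{align*}
Fix a chamber $C$. These two identities show that
\[
\rho_t(\gamma)=E_t(C,\gamma C)\,\varphi(\gamma)
\]
is a homomorphism $\Gamma\to G^\varphi$. It is analytic in $t$, and $\rho_0=\varphi|_\Gamma$.

\subsection{Step 3 (the Zariski closure)}
Let $t\ne0$, and let $R\subset G^\varphi$ be the Zariski closure of $\rho_t(\Gamma)$. On the stabilizer of $C$ in $\Gamma$ we have $\rho_t=\varphi$. This stabilizer has finite index in the group $\Delta$ of Lemma~\ref{lem:chamber}, so it is Zariski dense in $L$. Hence $\varphi(L)\subset R$.

For each $i$, take a closed path in $\Gamma\backslash T$, based at the image of $C$, that crosses the edge of $v_i$ once and otherwise stays in the spanning tree. It lifts to a path from $C$ to $\gamma C$ for some $\gamma\in\Gamma$. Therefore
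\[
\rho_t(\gamma)\varphi(\gamma)^{-1}=\exp(\pm tX_v)\qquad\text{for some }v\in\Gamma v_i.
\]
The left side lies in $R$. Conjugating by an element of $\varphi(L)$, we obtain $\exp(tZ_i)\in R$ for $1\le i\le2d$.

For $i\le d$, the set $\{s\in\R\mid\exp(sZ_i)\in R\}$ is thus a closed subgroup of $\R$ containing $t$ and $\sqrt2\,t$. It must be all of $\R$. So the Lie algebra of $R$ contains $\z$ as well as $d\varphi(\fl)$, and it equals $\g^\varphi$. Since $G^\varphi$ is Zariski connected, $R=G^\varphi$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of the classification theorems}\label{sec:proof}

From now on, $(G,H,L)$ is a triple from Table~\ref{table}. Restriction to a subgroup of finite index is injective on $H^1$ with real coefficient spaces. In cohomological arguments we may therefore assume that a lattice lies in the identity component. We need the following known results.

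\begin{fact}\label{fact:list}
\begin{enumerate}
\item {\rm(Weil \cite{We})} If $\Gamma$ is finitely generated, $\rho\in\Hom(\Gamma,G)$ and $H^1(\Gamma,\g)=0$, then all homomorphisms near $\rho$ are conjugate to $\rho$.
\item {\rm(Raghunathan, Margulis; see \cite{Sta} for this form)} Let $\Gamma$ be a lattice in a connected semisimple Lie group with no factor locally isomorphic to $SO(r,1)$ or $SU(r,1)$. Then $H^1(\Gamma,V)=0$ for every finite-dimensional real $\Gamma$-module $V$.
\item {\rm(Kazhdan \cite{Kz})} For $r\ge2$, some torsion-free cocompact lattice $\Gamma\subset SU(r,1)$ has $\Hom(\Gamma,\R)\ne0$.
\item {\rm(Matsushima--Murakami \cite{MM}; \cite[II.2, VII.2]{BW})} Let $M$ be a connected linear reductive group with compact centre and Cartan decomposition $\m=\mathfrak k\oplus\p$. Let $\Gamma\subset M$ be a torsion-free cocompact lattice, and $V$ a finite-dimensional $M$-module. Regard the harmonic form representing a class in $H^1(\Gamma,V)$ as a function $\alpha\colon\Gamma\backslash M\to\Hom_\R(\p,V)$. Then, at every point,
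\begin{equation}\label{eq:MM}
X\alpha(Y)=Y\alpha(X)\qquad(X,Y\in\p).
\end{equation}
\end{enumerate}
\end{fact}

The identity \eqref{eq:MM} comes from a local splitting of the Laplacian into two non-negative operators. A compact centre only adds a flat unitary twist, which does not affect that splitting.

\subsection{The unitary case}\label{sec:unitary}

\begin{proposition}\label{prop:unitary}
Let $L$ have type {\rm S}, put $M=L_{max}$, and let $\Gamma\subset M$ be a torsion-free cocompact lattice. Every homomorphism $\Gamma\to G$ near the inclusion is conjugate into $M$.
\end{proposition}

\begin{proof}
Here $\m\simeq\mathfrak u(r,1)$ with $r\ge2$, and $\g=\m\oplus\q$ is a symmetric decomposition. Since $\g$ is simple, $[\q,\q]=\m$. The centre of $\m$ acts on $\q$ non-trivially by imaginary scalars. As an $\su(r,1)$-module, $\q$ is $\C^{r,1}$ in Case~1, and $\bigwedge^2\C^{r,1}$ in Cases~4, $10'$ and $11'$. For $r=2$ these two are isomorphic over $\R$, and we use the first description.

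Suppose that the assertion fails. Take $\rho_j$, $\varepsilon_j$ and $c$ from Lemma~\ref{lem:rescale}, and let $\alpha\ne0$ be the harmonic form representing $c$. Write $\C^{r,1}=\C^r\oplus\C e$, with the Hermitian form linear in the first variable and $\langle e,e\rangle=-1$. An element $X\in\p=\C^r$ acts by $Xe=X$ and $Xu=\langle u,X\rangle e$ for $u\in\C^r$.

\smallskip
\emph{The case $\q=\bigwedge^2\C^{r,1}$, $r\ge3$.}
Write $\alpha(Y)=a(Y)+b(Y)\wedge e$, with $a(Y)\in\bigwedge^2\C^r$ and $b(Y)\in\C^r$. Then \eqref{eq:MM} reads
\[
\langle a(Y),X\wedge Z\rangle=\langle a(X),Y\wedge Z\rangle,\qquad b(Y)\wedge X=b(X)\wedge Y
\]
for all $X,Y,Z\in\C^r$. The first expression is symmetric in $X,Y$ and skew in $X,Z$, so $a=0$. The second equation gives $b(Y)\wedge X\wedge Y=0$ for all $X$. As $r\ge3$, it follows that $b(Y)\wedge Y=0$. Polarizing gives $b(Y)\wedge X=-b(X)\wedge Y$, so $b=0$. This contradicts $\alpha\ne0$.

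\smallskip
\emph{The case $\q=\C^{r,1}$.}
Write $\alpha(Y)=a(Y)+b(Y)e$, with $a(Y)\in\C^r$. Now \eqref{eq:MM} reads
\[
b(Y)X=b(X)Y,\qquad\langle a(Y),X\rangle=\langle a(X),Y\rangle.
\]
As $r\ge2$, the first equation gives $b=0$. The second gives $a(iX)=-ia(X)$. So the invariant form $\Omega=\operatorname{Im}\langle\ ,\ \rangle$ satisfies $\Omega(\alpha(X),\alpha(iX))=|a(X)|^2$. Let $\omega$ be the K\"ahler form of the compact quotient of complex hyperbolic space by $\Gamma$. The closed $2$-form $\Omega(\alpha\wedge\alpha)$ then has non-zero integral against $\omega^{r-1}$. Hence the cup product
\[
\beta(\gamma,\eta)=\Omega\bigl(c(\gamma),\gamma c(\eta)\bigr)
\]
has non-zero class in $H^2(\Gamma,\R)$.

We now show that this class is zero. Write $\rho_j(\gamma)=\exp(q_j(\gamma))\,m_j(\gamma)$, where $q_j(\gamma)\in\q$ and $m_j(\gamma)\in M$. Then $q_j(\gamma)/\varepsilon_j\to c(\gamma)$ and $m_j(\gamma)\to\gamma$. Expand $\rho_j(\gamma\eta)=\rho_j(\gamma)\rho_j(\eta)$ by the Baker--Campbell--Hausdorff formula. Since $[\q,\q]\subset\m$, we get
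\begin{equation}\label{eq:BCH}
m_j(\gamma\eta)=\exp\bigl(\tfrac12\varepsilon_j^2\,[c(\gamma),\gamma c(\eta)]+o(\varepsilon_j^2)\bigr)\,m_j(\gamma)\,m_j(\eta).
\end{equation}
Let $\chi\colon M\to U(1)$ be the complex determinant of the action on $\q$. The invariant alternating form $-i\,d\chi([x,y])$ on $\q$ is non-zero, because $[\q,\q]=\m$. So it equals $2\kappa\Omega(x,y)$ with $\kappa\ne0$. Define $\theta_j(\gamma)\to0$ by $e^{i\theta_j(\gamma)}=\chi(m_j(\gamma)\gamma^{-1})$. Applying $\chi$ to \eqref{eq:BCH} gives
\[
\varepsilon_j^{-2}\bigl(\theta_j(\gamma\eta)-\theta_j(\gamma)-\theta_j(\eta)\bigr)\longrightarrow\kappa\,\beta(\gamma,\eta).
\]
The left side is a coboundary, and a $2$-cycle is a finite sum. Thus $\beta$ vanishes on every $2$-cycle, and its class is zero. This contradiction finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}\label{sec:proofclass}
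We first note that a Lie subgroup with finitely many components has the same derived algebra as its Zariski closure \cite[7.9]{Bo}. So a reductive subgroup containing a Zariski-dense subgroup of $G$ contains the identity component of $G$, and it cannot act properly on $G/H$. Thus (Q3) implies (Q2). Clearly (Q2) implies (Q1).

\smallskip
\emph{Type R.} By Fact~\ref{fact:list}\,(1), it suffices to show that $H^1(\Gamma,\g)=0$. This follows from Fact~\ref{fact:list}\,(2), applied to $L_{max}$, except in Cases~6, 8 and $9'$. In those cases $\fl=\so(r,1)$, and
\[
\g\simeq\textstyle\bigwedge^2\R^{8,1}\oplus\bigwedge^3\R^{8,1}\quad(\text{Case }6),\qquad
\g\simeq\bigl(\bigwedge^2\R^{7,1}\bigr)^{\oplus2}\quad(\text{Cases }8,9').
\]
For $2\le j\le r-1$, the module $\bigwedge^j\R^{r,1}$ has no non-zero $\so(r-1,1)$-fixed vector. So Fact~\ref{fact:rag} applies.

\smallskip
\emph{Type S.} The group $L_{max}$ acts properly on $G/H$, so Proposition~\ref{prop:unitary} answers (Q2) in the negative. For (Q1) we use the deformation of \cite{Ko}. By Fact~\ref{fact:list}\,(3), there are a torsion-free cocompact lattice $\Gamma\subset L_{ss}$ and a non-zero $u\in\Hom(\Gamma,\R)$. Let $J$ span the centre of $\fl_{max}$, and put $\rho_t(\gamma)=\gamma\exp(tu(\gamma)J)$.

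This homomorphism agrees with the inclusion modulo the compact centre of $L_{max}$. So it is an isomorphism onto a discontinuous group for $G/H$. If $u(\gamma)\ne0$, some eigenvalues of $\Ad\rho_t(\gamma)$ rotate with $t$. Hence $\rho_t$ is not conjugate to $\rho_0$ for small $t\ne0$.

\smallskip
\emph{Type Z.} Here $\fl_{ss}\simeq\so(r,1)$, and the inclusion integrates to $\varphi\colon Spin(r,1)\to G$. For $SU(1,1)\subset SO(2,2)$, the algebra $\g$ is the sum of $\fl_{ss}$ and its centralizer. In all other cases, the complexification of $(\g,\fl_{ss})$ is isomorphic to a standard pair $(\so(p,\C),\so(r+1,\C))$. For $Sp(1,1)\subset SU(2,2)$ this uses $\mathfrak{sl}(4,\C)\simeq\so(6,\C)$. For $Sp(1,1)\subset SO(4,4)$ and $Spin(6,1)\subset SO^*(8)$ it uses triality.

Thus $\g/\fl_{ss}$ is always a sum of vector representations and trivial representations. Each of these has a non-zero $\so(r-1,1)$-fixed vector, so $\g^\varphi=\g$. Theorem~\ref{thm:main}\,(1) gives Zariski-dense deformations, and by Fact~\ref{fact:kassel} the small ones are discontinuous groups for $G/H$. \qed

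\subsection{Proof of Theorem~\ref{thm:group}}
Suppose that $L$ has type S or Z; the case of $H$ is symmetric. Deform $\Gamma_L$ by $\rho$ as above, and keep $\Gamma_H$ fixed. Since $\rho(\Gamma_L)$ acts properly on $G/H$, the group $\Gamma_H\times\rho(\Gamma_L)$ acts properly on $G$. This answers (Q1) positively. In type Z, any reductive subgroup containing this product contains the identity component of $H_{ss}\times G$, by Borel density and the note in Section~\ref{sec:proofclass}. That group does not act properly on $G$, so (Q2) also has a positive answer.

Now let $(\rho_1,\rho_2)\colon\Gamma_H\times\Gamma_L\to G\times G$ be any homomorphism near the inclusion. Suppose that neither $H$ nor $L$ has type Z, and exchange them if necessary so that $H_{ss}=A$. In each such row of the table, Fact~\ref{fact:list}\,(2) applies to $\Gamma_H$, and $A$ has finite centralizer in $G$. By Borel density, so does $\Gamma_H$.

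By Fact~\ref{fact:list}\,(1), $\rho_1|_{\Gamma_H}$ is conjugate to the inclusion and $\rho_2|_{\Gamma_H}$ is trivial. Then $\rho_1(\Gamma_L)$ lies in a finite group of fixed order. Its generators are near $1$, so it is trivial. Up to conjugacy, only $\Gamma_L$ has moved, and only in the second factor. By Theorem~\ref{thm:class}, the deformation is trivial if $L$ has type R, and it is conjugate into $H\times L_{max}$ if $L$ has type S. This proves (1) and (2).

Finally, let $G$ be simple. Then one of the two groups, say $L$, has type R or S. So $\rho_2(\Gamma_L)$ is conjugate into $L_{max}$. It is infinite, since having an adjoint eigenvalue of modulus greater than $1$ is an open condition. The Lie algebra of its Zariski closure is therefore non-zero and proper, and it is normalized by the whole image of $\rho_2$. As $\g$ is simple, that image is not Zariski dense. This proves (3). \qed

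\end{document}
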